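\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}

\begin{document}

\title{The order of the automorphism group of a binary self-dual code
with large minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $C$ be a binary self-dual code of length $n$ and minimum distance
$d$. We prove that a subgroup of odd order of $\Aut(C)$ has at most
$n^{5n/(3d)}$ elements. The exponent is optimal up to a constant
factor.

If $d\geq n/10$, which is less than the Gilbert--Varshamov bound
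provides, we prove that every $2$-subgroup has order $O(n)$. It follows
that the solvable subgroups have polynomial order and that
$|\Aut(C)|\leq n^{O(\log\log n)}$.

As an application, $|\Aut(C)|<n^{11}$ for every extremal code whose
length $n$ is a multiple of $24$. For $n=120$ we show that
$|\Aut(C)|\leq 480$, without the usual assumption that the involutions
are fixed point free.
\end{abstract}

\section{Introduction}

A binary self-dual code of length $24m$ has minimum distance at most
$4m+4$ \cite{Rains}, and it is called extremal in case of equality.
Examples are known only for $m=1,2$, and there are none for
$m\geq 154$ \cite{Zhang}. On the other hand, self-dual codes with
$d\geq 0.11\,n$ exist for all large $n$ divisible by $8$ \cite{MST}.

Most searches for self-dual codes of large minimum distance prescribe a
group of automorphisms, so one would like to know how large such a
group can be. For extremal codes this has been studied one length at a
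time, and the group has always turned out to be small once $m\geq3$.
For length $72$ its order is at most $2$; see \cite{BK}, which also
reports an announcement by Tomar that the group is trivial. Length $96$
is treated in \cite{CW}. For length $120$ the order is at most $920$
\cite{BCW}, and even at most $120$ \cite{BC}, provided that no
involution has a fixed point. Removing this assumption is proposed as a
problem in \cite{BC}.

The results which hold for general $m$ concern single automorphisms.
Involutions are fixed point free if $m\notin\{1,5\}$ \cite{Bou2}, cycle
types of odd prime order are restricted in \cite{BMW}, and elements of
order $2$ and $2p$ are studied by module theory in \cite{BW,BN}. The
only general bound on the order of the group that we know of is
exponential. A nontrivial automorphism moves at least $d$ coordinates,
so $|\Aut(C)|\leq 2^{10n}$ for $d\geq\log_2 n$ by \cite{KPS}. The
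number of moved coordinates alone cannot give a subexponential bound: a
good binary code of length $n/2$, acting by transpositions on $n/2$
pairs, is a permutation group of exponential order in which every
nontrivial element moves a positive proportion of the points.

In this paper we prove that a large minimum distance forces a much
smaller group. In section \ref{odd} we show that
$$|H|\leq n^{5n/(3d)}$$
for every subgroup $H\leq\Aut(C)$ of odd order (Theorem \ref{oddteo}).
This is polynomial in $n$ for every asymptotically good family. In
section \ref{two} we assume $d\geq n/10$ and show that every
$2$-subgroup has order $O(n)$ (Theorem \ref{twoteo}). Together these
give a polynomial bound for all solvable subgroups, and
$$|\Aut(C)|\leq n^{O(\log\log n)}$$
(Theorem \ref{full}). Only alternating composition factors of unbounded
degree keep us from a polynomial bound for the whole group. The three
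theorems hold for all binary linear codes if $d$ is replaced by the
smaller of the minimum distance and the dual distance. In section
\ref{extremal} we return to extremal codes. We obtain a bound valid for
all $m$, and we treat length $120$ in the presence of an involution
with fixed points. No computer calculation is used, apart from those
contained in cited results.

Our starting points are the decomposition of a code under an
automorphism of odd prime order \cite{CP,Huf} and the projection
attached to an involution \cite{Bou1}, which Borello and Willems
\cite{BW} use to exclude automorphisms by means of bounds for shorter
codes. The use of subgroups to produce words of small weight goes back
to Berman \cite{Ber}. What is new here is to apply these constructions
along a whole central series and to bound the kernel at each step.

We do not decide the existence of any extremal code, nor do we exclude
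involutions with fixed points in length $120$. The exponent $11$ in our
bound for extremal codes is far from the truth for the lengths studied
so far; its merit is that it holds for every $m$.

\section{Preliminaries}

All codes are binary and linear, $K=\F_2$, and logarithms are to base
$2$. A code $C$ of length $n$ is a subspace of $K^\Omega$, where
$|\Omega|=n$. Groups act on the right. For $A\leq\Aut(C)$ and
$\omega\in\Omega$ we write $\omega A$ for the orbit and $A_\omega$ for
the stabilizer. The orbit is regular if $A_\omega=1$. We put
$$e_A=\sum_{g\in A}g\in KA,$$
and we let $C(A)$ be the subcode of words fixed by $A$. Centralizers
and normalizers are denoted by $\Cen_G(\cdot)$ and $\Nor_G(\cdot)$.

\begin{defi}
Let $d^*(C)$ be the smallest weight of a nonzero vector in
$C\cup C^\perp$. If $C$ is self-dual, this is its minimum distance.
\end{defi}

The McEliece--Rodemich--Rumsey--Welch bound \cite{MRRW} says that codes
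of relative distance $\delta$ have rate at most
$h\bigl(\frac12-\sqrt{\delta(1-\delta)}\bigr)+o(1)$, where $h$ is the
binary entropy function. For $\delta=0.19$ the value of $h$ is less
than $0.494$. One of $D$ and $D^\perp$ always has rate at least
$\frac12$, so we get the following.

\begin{lemma}\label{mrrw}
There is a constant $L$ such that $d^*(D)\leq 0.19\,\ell$ for every
code $D$ of length $\ell\geq L$.
\end{lemma}

The next two lemmas are standard facts of group theory. We write $F(H)$
for the Fitting subgroup of $H$, which is its largest nilpotent normal
subgroup, and $\Phi(H)$ for the Frattini subgroup.

\begin{lemma}\label{fitting}
If $H$ has odd order, then $|H|\leq|F(H)|^{5/2}$.
\end{lemma}

\begin{proof}
The group $H$ is solvable \cite{FT}. By a theorem of Gasch\"utz,
$V=F(H)/\Phi(H)$ is a direct sum of irreducible $H$-modules $V_i$ over
prime fields, and $H/F(H)$ acts faithfully on $V$
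(\cite{MW}, Theorem 1.12). A group of odd order acting faithfully and
irreducibly on a finite vector space $V_i$ of odd characteristic has
order at most $|V_i|^{3/2}$ (\cite{MW}, Theorem 3.5). Hence
$|H:F(H)|\leq|V|^{3/2}\leq|F(H)|^{3/2}$.
\end{proof}

\begin{defi}
For a finite group $G$ let $a(G)$ be the product of the orders of its
composition factors, counted with multiplicity, that are alternating
groups of degree at least $5$.
\end{defi}

\begin{lemma}\label{solvable}
There is a constant $\gamma\geq1$ such that every finite group $G$ has
a solvable subgroup $S$ with $|G|\leq|S|^\gamma\,a(G)$.
\end{lemma}

\begin{proof}
If $T$ is simple of Lie type and $U$ is a Sylow subgroup for the
defining characteristic, then $|T|<|U|^3$. By the classification of
finite simple groups, we may thus choose $\gamma$ such that every
nonalternating simple group $T$ has a Sylow subgroup of order at least
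$|T|^{1/\gamma}$.

We argue by induction on $|G|$. Let $N$ be a minimal normal subgroup.
It is a direct power of a simple group, so it has a Sylow subgroup $R$
with $|N|\leq|R|^\gamma a(N)$. Let $\bar S\leq G/N$ be given by
induction. Since $G=N\,\Nor_G(R)$, there is a subgroup $X\leq\Nor_G(R)$
with $XN/N=\bar S$. Choose $X$ minimal. Then $X\cap N\leq\Phi(X)$, so
$X\cap N$ is nilpotent and $X$ is solvable. Now $S=XR$ is solvable and
$|S|\geq|\bar S|\,|R|$.
\end{proof}

\section{Groups of odd order acting on self-dual codes}\label{odd}

In this section $C$ is an arbitrary code on $\Omega$, and
$d^*=d^*(C)$. We first show that if the orbits of a normal subgroup
differ from those of the group at all, then they differ on many
coordinates.

\begin{lemma}\label{split}
Let $A\leq\Aut(C)$ have odd order, let $M$ be a normal subgroup of $A$,
and put
$$\Omega(A,M)=\{\omega\in\Omega\ |\ \omega M\neq\omega A\}.$$
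If this set is not empty, then $|\Omega(A,M)|\geq\frac32\,d^*$.
\end{lemma}

\begin{proof}
As all orbits and stabilizers have odd size, $e_A$ replaces each entry
of a vector by the sum of the entries on its $A$-orbit, and similarly
for $e_M$. Hence $e=e_M+e_A$ is a projection of $K^\Omega$ onto the
space $U$ of vectors which are constant on the $M$-orbits and have even
weight on each $A$-orbit. The space $U$ is $A$-invariant. It is nonzero
because some $A$-orbit contains two $M$-orbits. Its vectors vanish
outside $\Omega(A,M)$, since a constant vector of odd length and even
weight is zero.

If $Ce\neq0$, then $C\cap U\neq0$. If $Ce=0$, we use that $e$ is
invariant under $g\mapsto g^{-1}$. For $c\in C$ and $u\in U$ this gives
$$c\cdot u=c\cdot(ue)=(ce)\cdot u=0,$$
so $U\subseteq C^\perp$. In both cases one of the codes $C$, $C^\perp$
contains a vector $0\neq u\in U$.

Since $ue_A=0\neq u$, there is $g\in A$ with $ug\neq u$. The words $u$,
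$ug$ and $u+ug$ are nonzero, lie in the same code, and are supported in
$\Omega(A,M)$. Each coordinate is nonzero in at most two of them. Thus
$3d^*\leq2\,|\Omega(A,M)|$.
\end{proof}

\begin{prop}\label{nilpotent}
If $R\leq\Aut(C)$ is nilpotent of odd order, then
$$|R|^{3d^*/2}\leq\prod_{\omega\in\Omega}|\omega R|.$$
\end{prop}

\begin{proof}
Call a normal subgroup $N$ of $R$ closed if it contains every element
of $R$ that leaves each $N$-orbit invariant. This means that $R/N$ acts
faithfully on the set of $N$-orbits. The trivial subgroup is closed. We
show that for each closed $N\neq R$ there is a closed $A>N$ with
\begin{equation}\label{step}
|A:N|^{3d^*/2}\leq\prod_{\omega\in\Omega}\frac{|\omega A|}{|\omega N|}.
\end{equation}
Multiplying these inequalities along a chain from $1$ to $R$ proves the
assertion.

Choose a central subgroup $Z/N$ of $R/N$ of prime order $p$. Let $A$
consist of the elements of $R$ which leave each $Z$-orbit invariant.
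Then $A$ is normal in $R$, contains $Z$ and has the same orbits as $Z$.
In particular $A$ is closed.

An $A$-orbit consists of one or of $p$ orbits of $N$. In the second
case we call it split. On the $p$ parts of a split orbit, $Z$ induces a
regular cyclic group, and $A$ induces a group which centralizes it. So
the two induced groups coincide, and the kernel of $A$ on the $p$ parts
is a normal subgroup of index $p$.

Let $M_1,\ldots,M_u$ be the distinct subgroups that arise as such
kernels. As $N$ is closed, their intersection is $N$. Therefore
$|A:N|\leq p^u$.

The set $\Omega(A,M_j)$ is exactly the union of the split orbits with
kernel $M_j$. Indeed, $M_j\geq N$ is transitive on every orbit that is
not split, and it permutes transitively the parts of a split orbit with
a different kernel. Thus the sets $\Omega(A,M_j)$ are nonempty and
pairwise disjoint. By Lemma \ref{split}, the split orbits contain at
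least $\frac32\,d^*u$ points. Each of these points contributes a factor
$p$ to the right hand side of \eqref{step}, and \eqref{step} follows.
\end{proof}

\begin{teo}\label{oddteo}
Let $C$ be a code of length $n$, and let $H\leq\Aut(C)$ have odd order.
If all orbits of $H$ have length at most $s$, then
$$|H|\leq s^{5n/(3d^*)}\leq n^{5n/(3d^*)}.$$
\end{teo}

\begin{proof}
Proposition \ref{nilpotent} gives $|F(H)|\leq s^{2n/(3d^*)}$. Now apply
Lemma \ref{fitting}.
\end{proof}

\begin{remark}
Proposition \ref{nilpotent} is sharp for self-dual codes. The extended
Hamming $[8,4,4]$ code has an automorphism of order $3$ which moves six
coordinates. For the direct sum of $t$ copies and the resulting group
of order $3^t$, both sides equal $3^{6t}$.
\end{remark}

\begin{remark}
The exponent in Theorem \ref{oddteo} has the right order of magnitude
also for asymptotically good self-dual codes. By \cite{FL} there are
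$\delta_0>0$ and infinitely many odd $N$ such that the group algebra of
the dihedral group of order $2N$ contains a self-dual group code of
relative distance at least $\delta_0$. The direct sum of $t\leq N/2$
copies has length $n=2Nt$ and satisfies $n/d\leq t/\delta_0$. It admits
a group of odd order
$$N^t\geq n^{t/2}\geq n^{\delta_0n/(2d)}.$$
\end{remark}

\section{$2$-groups and the full automorphism group}\label{two}

For $2$-groups the idempotents of the previous section are not
available, and we use regular orbits instead. Let $Q\leq\Aut(C)$ be a
$2$-group whose regular orbits are $O_1,\ldots,O_\ell$, where
$\ell\geq1$. We define $\phi_Q:K^\Omega\rightarrow K^\ell$ by
$$\phi_Q(c)=\Bigl(\sum_{\omega\in O_1}c_\omega,\ \ldots,\
\sum_{\omega\in O_\ell}c_\omega\Bigr).$$
If $Q$ is generated by a fixed point free involution, this is the map
$\phi$ of \cite{Bou1,BW}.

\begin{lemma}\label{regular}
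With this notation the following hold.
\begin{itemize}
\item[\rm a)] $d^*(\phi_Q(C))\geq d^*(C)/|Q|$.
\item[\rm b)] If $|Q|\leq4$ and $d^*(C)\geq\mu/10$ for some real number
$\mu\geq40L$, then the regular orbits of $Q$ contain more than
$0.52\,\mu$ points.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $v\in K^\ell$ let $\hat v\in K^\Omega$ be equal to $v_j$ on
$O_j$ and zero outside the regular orbits. Then
$\wt(\hat v)=|Q|\,\wt(v)$. A point outside the regular orbits has a
stabilizer of even order. So for $c\in C$ and $v=\phi_Q(c)$ we have
$\hat v=ce_Q\in C$. Moreover $\hat v\cdot c=v\cdot\phi_Q(c)$ for all
$v$ and $c$. Hence $v\in\phi_Q(C)^\perp$ implies $\hat v\in C^\perp$.

b) By a), $\ell\geq d^*(\phi_Q(C))\geq\mu/40\geq L$. Now Lemma
\ref{mrrw} and a) give $0.19\,\ell\,|Q|\geq\mu/10$, and thus
$\ell\,|Q|>0.52\,\mu$.
\end{proof}

The point of part b) is that the proportion $0.52$ exceeds one half.

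\begin{teo}\label{twoteo}
There is a constant $c_0$ with the following property. Let $C$ be a
code of length $n$ with $d^*(C)\geq n/10$, and let $P\leq\Aut(C)$ be a
$2$-group. Then $|P_\omega|\leq c_0$ for more than half of the
coordinates $\omega$. In particular $|P|\leq c_0n$.
\end{teo}

\begin{proof}
Put $\mu_i=n/2^i$. We construct $P$-sets $Y_i$ and $P$-invariant codes
$D_i\subseteq K^{Y_i}$ with
$$|Y_i|\leq\mu_i\qquad\mbox{and}\qquad d^*(D_i)\geq\mu_i/10,$$
beginning with $Y_0=\Omega$ and $D_0=C$. Let $P_i$ be the permutation
group induced by $P$ on $Y_i$. We stop if $P_i=1$ or $\mu_i<40L$.
Otherwise we choose a central involution $z$ of $P_i$, let $Y_{i+1}$ be
the set of $2$-cycles of $z$, and put
$D_{i+1}=\phi_{\langle z\rangle}(D_i)$. Since $z$ is central, $P_i$
acts on $Y_{i+1}$ and preserves $D_{i+1}$. The bound on $d^*(D_{i+1})$
is Lemma \ref{regular} a).

Consider one step of the construction. Let $Y'$ and $Y''$ be the sets
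of points of $Y_i$ moved and fixed by $z$, and put
$\lambda_i=|Y_i|/\mu_i$. By Lemma \ref{regular} b), every involution of
$P_i$ moves more than $0.52\,\mu_i$ points. Hence
$$\lambda_{i+1}=|Y'|/\mu_i>0.52\qquad\mbox{and}\qquad
\lambda_i-\lambda_{i+1}=|Y''|/\mu_i<0.48.$$
Let $N_i$ be the kernel of the epimorphism $P_i\rightarrow P_{i+1}$. It
contains $z$ and leaves every $2$-cycle of $z$ invariant.

The group $N_i$ acts faithfully on $Y'$, since otherwise some
involution would move only points of $Y''$. So $N_i$ is elementary
abelian, and its orbits on $Y'$ have length $2$. Its orbits on $Y''$
have length at most $2$ as well. Otherwise a subgroup of order $4$ of
$N_i$ would have a regular orbit, while all its regular orbits lie in
$Y''$. This would contradict Lemma \ref{regular} b).

Thus each point of $Y_i$ is moved by at most half of the elements of
$N_i$. Counting the pairs of an element and a point moved by it, we get
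$$0.52\,\mu_i\,(|N_i|-1)<\tfrac12\,\mu_i\,|N_i|.$$
Hence $|N_i|<26$, that is, $|N_i|\leq16$.

Suppose that $|N_i|>2$, and take $x\in N_i\setminus\langle z\rangle$.
Each point of $Y'$ is moved by exactly one of the involutions $x$ and
$xz$. Therefore
$$1.04\,\mu_i<|Y'|+2\,|Y''|\leq\mu_i+|Y''|,$$
and so $\lambda_i-\lambda_{i+1}>0.04$. The sequence $(\lambda_i)$ is
nonincreasing, starts at $1$ and stays above $0.52$. Consequently
$|N_i|>2$ for at most $11$ values of $i$.

Let the construction stop at $i=t$. Then $P_t$ is trivial or a
$2$-group of degree less than $40L$, so $|P_t|\leq2^{40L}$. With
$c_0=2^{40L}\cdot8^{11}$ we obtain
$$|P|=|P_t|\prod_{i<t}|N_i|\leq c_0\,2^t.$$
By induction on $i$, the points of $Y_i$ correspond to disjoint sets of
$2^i$ coordinates, each set being contained in a single $P$-orbit. So
at least $2^t|Y_t|=\lambda_tn>n/2$ coordinates lie in orbits of length
at least $2^t$. Their stabilizers have order at most $c_0$.
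\end{proof}

\begin{remark}
Theorem \ref{twoteo} is best possible up to the value of $c_0$, as the
following codes show; they need not be self-dual. Let $N$ be a power of
$2$, let $\mathcal R=K[x]/(x^N-1)$, and let $B$ be a uniformly random
$32\times32$ matrix over $\mathcal R$. The code
$\{(u,uB)\ |\ u\in\mathcal R^{32}\}$ has length $n=64N$ and an
automorphism of order $n/64$.

The ring $\mathcal R$ has one ideal $I_k$ of each dimension $k\leq N$.
If the entries of $u$ generate $I_k$, then $uB$ is uniformly
distributed in $I_k^{32}$. The code $I_k^{64}$ has a transitive
automorphism group, so it contains at most $2^{64k\,h(0.1)}$ words of
weight at most $n/10$ (the bound for balanced codes, see \cite{BM}).
Hence the expected number of nonzero codewords of weight at most $n/10$
is at most $\sum_{k\geq1}2^{(64h(0.1)-32)k}<\frac12$. The same holds
for the dual code, so $d^*>n/10$ for some $B$.
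\end{remark}

We can now bound the whole group.

\begin{teo}\label{full}
There are constants $c_1$ and $c_2$ with the following property. Let
$C$ be a code of length $n\geq4$ with $d^*(C)\geq n/10$, for instance a
self-dual code of minimum distance at least $n/10$. Put $G=\Aut(C)$.
\begin{itemize}
\item[\rm a)] Every solvable subgroup of $G$ has order at most
$c_0\,n^{18}$.
\item[\rm b)] $|G|\leq n^{c_1}\,a(G)$.
\item[\rm c)] $|G|\leq n^{c_2\log\log n}$.
\end{itemize}
\end{teo}

\begin{proof}
a) A solvable group is the product of a Sylow $2$-subgroup and a Hall
subgroup of odd order. By Theorems \ref{twoteo} and \ref{oddteo} these
have order at most $c_0n$ and $n^{50/3}$, respectively.

b) This follows from a) and Lemma \ref{solvable}.

c) Let $k_1,\ldots,k_r$ be the degrees of the alternating composition
factors counted by $a(G)$, and let $k$ be their sum. For $k_j\geq5$ the
power of $2$ dividing $k_j!/2$ is at least $2^{k_j/4}$. Theorem
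\ref{twoteo}, applied to a Sylow $2$-subgroup, thus gives
$k\leq4\log(c_0n)$. Hence $a(G)\leq k!\leq n^{O(\log\log n)}$, and we
conclude by b).
\end{proof}

The same estimate shows that $|G|$ is polynomial in $n$ whenever the
degrees of the alternating composition factors are bounded. We do not
know whether the factor $\log\log n$ can be omitted in general, nor
whether the $2$-subgroups of self-dual codes have polynomial order when
$1/10$ is replaced by an arbitrary positive constant.

\section{Application to extremal self-dual codes of length a multiple
of $24$}\label{extremal}

If the involutions have no fixed points, Theorem \ref{oddteo} alone
bounds the whole group, with explicit constants.

\begin{coro}\label{fpf}
Let $C$ be a self-dual code of length $n$ and minimum distance $d$
whose involutions are all fixed point free. Then
$|\Aut(C)|\leq n^{1+5n/(3d)}$.
\end{coro}

\begin{proof}
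The stabilizer of a coordinate has odd order and index at most $n$.
\end{proof}

By \cite{Bou2} this applies to the extremal codes of length $24m$ with
$m\notin\{1,5\}$. We turn to the exceptional case $m=5$. Until the end
of the proof of Theorem \ref{teo120}, $C$ is a self-dual $[120,60,24]$
code and $G=\Aut(C)$. An automorphism of prime order $p$ has type
$p$-$(\alpha,\beta)$ if it consists of $\alpha$ cycles of length $p$
and $\beta$ fixed points. We use the following known facts.

\begin{itemize}
\item An involution in $G$ has $0$ or $24$ fixed points \cite{Bou2}.
\item The possible types of odd prime order are $3$-$(40,0)$,
$5$-$(24,0)$, $7$-$(17,1)$, $19$-$(6,6)$, $23$-$(5,5)$ and
$29$-$(4,4)$. The square of an odd prime does not divide $|G|$
\cite{BCW,thesis}.
\end{itemize}

\begin{lemma}\label{isolated}
Let $\sigma\in G$ be an involution whose set $\Delta$ of fixed points
has size $24$.
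\begin{itemize}
\item[\rm a)] Every $2$-subgroup of $\Cen_G(\sigma)$ has only regular
orbits on $\Omega\setminus\Delta$.
\item[\rm b)] No involution $\tau\neq\sigma$ in $\Cen_G(\sigma)$ has a
fixed point.
\item[\rm c)] If $P\leq G$ is a $2$-group containing $\sigma$, then
$\sigma$ is central in $P$, it is the only involution of $P$ with fixed
points, and $|P|\leq32$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=\phi_{\langle\sigma\rangle}(C)\subseteq K^{48}$, and use the
notation $\hat v$ from the proof of Lemma \ref{regular}. Since $C$ is
self-dual, $B^\perp=\{v\ |\ \hat v\in C\}$. This code contains $B$ and
has minimum distance at least $12$. As $C(1+\sigma)\cong B$, we have
\begin{equation}\label{dim}
\dim C(\langle\sigma\rangle)=60-\dim B\geq36.
\end{equation}
All words of $B$ and of $C$ have even weight. Hence every word of $C$
has even weight on $\Delta$, and the characteristic vector
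$\mathbf1_\Delta$ lies in $C^\perp=C$.

a) Suppose that an involution $\tau\in\Cen_G(\sigma)$ fixes a point
outside $\Delta$. It permutes the $48$ cycles of $\sigma$, fixes one of
them, and preserves $B$. Let $B_1\supseteq B$ be a maximal
$\tau$-invariant self-orthogonal code. Then $B_1$ is self-dual.
Otherwise $\dim B_1^\perp/B_1\geq2$, so the words of even weight form a
nonzero subspace of $B_1^\perp/B_1$. This subspace contains a nonzero
vector fixed by $\tau$, and $B_1$ could be enlarged.

As $B_1\subseteq B^\perp$, the code $B_1$ is extremal of length $48$.
Its involutions are fixed point free \cite{Bou2}. So $\tau$ leaves
every cycle of $\sigma$ invariant. Then one of $\tau$ and $\tau\sigma$
fixes at least $48$ points and is therefore the identity. This forces
$\tau=\sigma$, which has no fixed point outside $\Delta$, a
contradiction.

b) Suppose that $\tau$ has fixed points. By a) they lie in $\Delta$, so
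they are all of $\Delta$. The group $V=\langle\sigma,\tau\rangle$ has
$24$ regular orbits and fixes $\Delta$ pointwise. A word of $C(V)$ is
given by a pair $(u,x)\in K^{24}\times K^\Delta$, and its weight is
$4\,\wt(u)+\wt(x)$.

If $u=0$, then $x\in\{0,\mathbf1_\Delta\}$. If $u\neq0$, we may assume
$\wt(x)\leq12$ by adding $\mathbf1_\Delta$, and so $\wt(u)\geq3$. A
$[24,k,\geq3]$ code has $k\leq19$ by the sphere packing bound. Thus
$\dim C(V)\leq20$.

The words with $x=0$ give a $[24,k,\geq6]$ code. Puncturing once, the
sphere packing bound yields $2^{23-k}\geq277$, that is, $k\leq14$. Now
$1+\tau$ maps $C(\langle\sigma\rangle)$ to the words of $C(V)$ with
$x=0$, and its kernel is $C(V)$. Hence
$\dim C(\langle\sigma\rangle)\leq34$, contrary to \eqref{dim}.

c) If $\Cen_P(\sigma)\neq P$, there is $g\in P\setminus\Cen_P(\sigma)$
which normalizes $\Cen_P(\sigma)$. Then $\sigma^g$ contradicts b). So
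$\sigma$ is central in $P$, and its uniqueness follows from b). By a),
$|P|$ divides $96$.
\end{proof}

\begin{teo}\label{teo120}
Let $C$ be a self-dual $[120,60,24]$ code. If some involution of
$G=\Aut(C)$ has fixed points, then $G$ is solvable and $|G|$ divides
$480$ or $460$. In any case $|G|\leq480$.
\end{teo}

\begin{proof}
If all involutions are fixed point free, then $|G|\leq120$ by
\cite{BC}. So let $\sigma$ and $\Delta$ be as in Lemma \ref{isolated},
and let $P$ be a Sylow $2$-subgroup containing $\sigma$. By part c) of
that lemma, $|P|\leq32$ and $\sigma$ is not conjugate in $G$ to any
other element of $P$. Under the latter condition Glauberman's
$Z^*$-theorem \cite{Gl} states that
$$G=O\,\Cen_G(\sigma),$$
where $O$ is the largest normal subgroup of odd order.

Let $p$ be an odd prime dividing $|G|$. Suppose first that
$\Cen_G(\sigma)$ contains an element of order $p$. It acts on $\Delta$,
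so it has at least $4$, $3$ or $24$ fixed points if $p=5$, $7$ or $29$,
respectively. If $p=19$, it fixes at least $10$ of the $48$ cycles of
$\sigma$, hence at least $20$ points. Comparing with the possible
types, we find $p\in\{3,23\}$.

Otherwise $p$ divides $|O|$. The number of Sylow $p$-subgroups of $O$
is odd, so $\sigma$ normalizes one of them. It must invert a generator
$g$, which has some type $p$-$(\alpha,\beta)$. Then $\sigma$ fixes at
most one point in each $p$-cycle of $g$. Hence $\alpha+\beta\geq24$,
and $p\in\{3,5\}$.

Thus $|G|$ divides $2^5\cdot3\cdot5\cdot23$. If $23$ does not divide
$|G|$, then $|G|$ divides $480$ and $\Cen_G(\sigma)$ is a
$\{2,3\}$-group. So $\Cen_G(\sigma)$ and $O$ are solvable, and so is
$G$.

Now let $23$ divide $|G|$. By the above there is
$g\in\Cen_G(\sigma)$ of order $23$. It fixes one point of $\Delta$ and
four other points. The group $N=\Nor_G(\langle g\rangle)$ permutes
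these five points. It has no element of order $3$, since such elements
are fixed point free. By Lemma \ref{isolated}, a Sylow $2$-subgroup of
$N$ containing $\sigma$ has only regular orbits on the four points
outside $\Delta$. Therefore $|N|$ divides $4\cdot5\cdot23=460$, and $N$
is solvable. It remains to show that $N=G$.

The only divisors of $480$ that are congruent to $1$ modulo $23$ are
$1$ and $24$. So if $N\neq G$, then $|G:N|=24$. In this case $N$ does
not contain $P\leq\Cen_G(\sigma)$. Hence $\Cen_G(\sigma)$ also has $24$
Sylow $23$-subgroups, and so it contains an element of order $3$. This
element moves the fixed point of $g$ in $\Delta$. Thus
$\Cen_G(\sigma)$ is $2$-transitive on $\Delta$. But the $2$-transitive
groups of degree $24$ are ${\rm PSL}_2(23)$, ${\rm PGL}_2(23)$,
$M_{24}$, $\mathcal A_{24}$ and $\mathcal S_{24}$ (\cite{DM}, section
7.7). All of them have order divisible by $11$, a contradiction.
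\end{proof}

\begin{coro}
Every extremal self-dual code $C$ of length $n=24m$ satisfies
$|\Aut(C)|<n^{11}$.
\end{coro}

\begin{proof}
For $m\notin\{1,5\}$ apply Corollary \ref{fpf} with $n/d<6$. For $m=5$
use Theorem \ref{teo120}. For $m=1$ the code is the Golay code, and
$|M_{24}|<24^7$.
\end{proof}

\end{document}
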